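\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Maximal operators in bounded geometry]{On relations between weak, strong and Lorentz type inequalities for maximal operators on manifolds and graphs of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of sets of exponents $(p,q,r)$, $p>1$, $q\le r$, for which the centered and the non-centered Hardy--Littlewood maximal operators of a metric measure space map $L^{p,q}$ to $L^{p,r}$. We also settle the estimates from $L^1$ to $L^{1,r}$. Every such pair occurs on a complete Riemannian manifold of bounded geometry, in each dimension $d\ge2$, and on a graph with degrees at most three. In particular, a possible configuration of weak and strong type inequalities occurs on a manifold if and only if it does not include the strong type $(1,1)$.
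\end{abstract}

\maketitle

\section{Introduction}

Let $\X=(X,\rho,\mu)$ be a metric measure space in which all balls have positive finite measure. We write $|E|=\mu(E)$ and $A_E(f)=|E|^{-1}\int_E|f|\,d\mu$. The \emph{Hardy--Littlewood maximal operators}, centered and non-centered, are
\[
M^cf(x)=\sup_{R>0}A_{B(x,R)}(f),\qquad Mf(x)=\sup_{B\ni x}A_B(f),
\]
where the balls are open. For $1\le p<\infty$ and $1\le q\le\infty$ the Lorentz space $L^{p,q}$ is given by the quasi-norm
\[
\|f\|_{p,q}=\big\|\,t\,|\{|f|>t\}|^{1/p}\big\|_{L^q((0,\infty),\,dt/t)}.
\]
Strong, weak and restricted weak type $(p,p)$ mean boundedness from $L^{p,q}$ to $L^{p,r}$ with $(q,r)$ equal to $(p,p)$, $(p,\infty)$ and $(1,\infty)$, respectively. For a doubling measure both operators satisfy all these inequalities except, possibly, the strong type $(1,1)$.

Without doubling, many other things can happen. H.-Q. Li \cite{Li1,Li2,Li3} found cusp manifolds on which the $L^p$ boundedness of $M^c$ or $M$ begins at a prescribed exponent. Kosz \cite{K1} then considered the sets $P_s^c,P_s,P_w^c,P_w$ of those $p\in[1,\infty]$ for which $M^c$ and $M$ are of strong and of weak type $(p,p)$. He proved that they can be any four intervals containing $\infty$ such that
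\begin{equation}\label{four}
P_s\subset P_s^c,\quad P_w\subset P_w^c,\quad P_s^c\subset P_w^c\subset\overline{P_s^c},\quad P_s\subset P_w\subset\overline{P_s}.
\end{equation}
He added restricted weak type in \cite{K2} and turned to Lorentz spaces in \cite{K3,K4}; see also \cite{K5}. For $M^c$ and a fixed $p$, the paper \cite{K4} describes the possible boundaries of the set of $(1/q,1/r)$ for which $M^c\colon L^{p,q}\to L^{p,r}$. It does not determine which subsets of the boundary can belong to that set.

As observed in \cite{LMSV}, the spaces of Kosz are not even locally doubling, and those of Li have, as a rule, unbounded geometry. In bounded geometry the known results concern particular classes of spaces. These include symmetric spaces (Str\"omberg \cite{St}, Ionescu \cite{Io}), trees of bounded valence (Levi, Meda, Santagati and Vallarino \cite{LMSV}), and several families of manifolds (Meda, Pigola, Setti and Veronelli \cite{MPSV}). The last two papers contain examples on which $M^c$ is of weak type $(1,1)$ while $M$ is bounded only on $L^\infty$.

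In this article we complete the classification on the Lorentz scale, for both operators and all $p>1$ simultaneously. We also show that bounded geometry puts no restriction on it. Let
\[
\PP=\{(p,q,r):1<p<\infty,\ 1\le q\le r\le\infty\}\cup\{(1,1,\infty)\}.
\]
Denote by $\Omega^c=\Omega^c(\X)$ and $\Omega=\Omega(\X)$ the sets of $(p,q,r)\in\PP$ for which $M^c$ and $M$, respectively, are bounded from $L^{p,q}$ to $L^{p,r}$. A subset $\Sigma$ of the triangle $\TT=\{(u,v):0\le v\le u\le1\}$, possibly empty, is called a \emph{profile} if it is convex, is a countable union of closed sets, and contains with each $(u,v)$ all $(u',v')$ such that $u\le u'\le1$ and $0\le v'\le v$. For $1<p_0<\infty$ put
\[
\Omega(p_0,\Sigma)=\{(p,q,r)\in\PP:p>p_0,\text{ or }p=p_0\text{ and }(1/q,1/r)\in\Sigma\}.
\]
In every metric measure space the following hold (Proposition \ref{necessary}):
\begin{enumerate}[label=(\roman*)]
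\item each of $\Omega^c$, $\Omega$ is \emph{admissible}, that is, equal to $\emptyset$, $\PP$, $\PP\setminus\{(1,1,\infty)\}$, or $\Omega(p_0,\Sigma)$ for some $p_0$ and some profile $\Sigma$;
\item $\Omega\subset\Omega^c$.
\end{enumerate}
Our main result is the converse.

\begin{theorem}\label{main}
Let $\Omega^c$ and $\Omega$ satisfy {\rm(i)} and {\rm(ii)}, and let $d\ge2$. Then there is a space $\X$ with $\Omega^c(\X)=\Omega^c$ and $\Omega(\X)=\Omega$ in each of the following classes:
\begin{enumerate}[label={\rm(\alph*)}]
\item complete connected $d$-dimensional Riemannian manifolds with bounded sectional curvature and positive injectivity radius, with the geodesic distance and the Riemannian volume, such that $|B(x,R)|\le CR^d$ for all $x$ and $R>0$;
\item connected graphs with all degrees at most $3$, with the path metric and the counting measure, such that $|B(x,R)|\le CR^2$ for all $x$ and $R\ge1$.
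\end{enumerate}
On these spaces neither operator maps $L^1$ to $L^{1,r}$ for any $r<\infty$.
\end{theorem}

On a Riemannian manifold, estimates from $L^{p,q}$ to $L^{p,r}$ with $(p,q,r)\notin\PP$ always fail for local reasons (see Section 6). So for manifolds Theorem \ref{main} decides all of them. In terms of the four classical sets it reads as follows.

\begin{corollary}\label{cor}
Four intervals containing $\infty$ are the sets $P_s^c,P_s,P_w^c,P_w$ of a Riemannian manifold if and only if they satisfy \eqref{four} and $1\notin P_s^c$. In that case they also come from a space in each of the classes {\rm(a)} and {\rm(b)}.
\end{corollary}

For general spaces we can also say what happens at $p=1$. Let $\Lambda^c$ and $\Lambda$ be the sets of $r\in[1,\infty)$ for which $M^c$ and $M$, respectively, are bounded from $L^1$ to $L^{1,r}$. The next statement contains the theorem of \cite{K1}.

\begin{theorem}\label{general}
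A quadruple $(\Omega^c,\Omega,\Lambda^c,\Lambda)$ comes from a metric measure space if and only if it satisfies {\rm(i)}, {\rm(ii)} and
\begin{enumerate}
\item[{\rm(iii)}] $\Lambda^c=\emptyset$, or else $\Omega^c=\PP$ and $\Lambda^c$ is $[r_0,\infty)$ or $(r_0,\infty)$ for some $r_0\in[1,\infty)$;
\item[{\rm(iv)}] $\Lambda=\emptyset$, or else $\Omega=\PP$ and $\Lambda=\Lambda^c=[1,\infty)$.
\end{enumerate}
\end{theorem}

We borrow two ideas from Kosz. One is to combine two ``generations'' of spaces \cite{K1}. The other is to use finite blocks with norms of the form $\lambda N^{1-1/q}(N')^{1/r}$ \cite{K4}. His blocks, however, cannot simply be thickened into manifolds. In a geodesic space a ball may cover an arbitrarily small part of what used to be an atom, and this destroys the upper bounds for $M$. The main new ingredient is the graph of Section 4.3, in which we control all balls. Our manifolds have infinite topological type and our graphs have cycles. We do not know whether simply connected manifolds or trees would suffice.

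Theorems \ref{main} and \ref{general} and Corollary \ref{cor} are proved in Section 6.

\section{Admissible sets}

From now on all functions are non-negative, and $\|T\|_{p,q,r}$ is the norm of $T$ from $L^{p,q}$ to $L^{p,r}$. Constants in $\lesssim$ and $\simeq$ may depend on the exponents. We use the following standard facts \cite[Chapter 4]{BS}. We have $\|f\|_{p,r}\lesssim\|f\|_{p,q}$ for $q\le r$. For $p>1$ the quasi-norm $\|\cdot\|_{p,q}$ is equivalent to a norm. Finally, if a sublinear operator $T$ is bounded on $L^\infty$ and from $L^{s,1}$ to $L^{s,\infty}$, where $s\ge1$, then $\|T\|_{p,q,r}\le C$ for $s<p<\infty$ and $q\le r$, with $C$ depending only on the exponents and the two bounds. We refer to the last fact as \emph{interpolation}. It applies, in particular, to conditional expectations and to Doob's maximal operator.

The next lemma is \cite[Lemma 1]{K4}; we include the short proof.

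\begin{lemma}\label{lac}
Let $f_1,f_2,\dots$ have disjoint supports. Suppose that each non-empty level set $\{f_i>t\}$, $t>0$, has measure at least the total measure of the supports of all earlier functions. Then, for $1\le p<\infty$ and $1\le q\le\infty$,
\[
\Big\|\sum_if_i\Big\|_{p,q}\simeq\big\|(\|f_i\|_{p,q})_i\big\|_{\ell^q}.
\]
The same is true with ``later'' in place of ``earlier''.
\end{lemma}

\begin{proof}
By monotone convergence it suffices to treat finite families, for which the two versions coincide. Each non-zero number $d_i=|\{f_i>t\}|$ is at least the sum of its predecessors. Hence $(\sum d_i)^\alpha\simeq\sum d_i^\alpha\simeq\max d_i^\alpha$ for every $\alpha>0$. Insert this in the definition of the quasi-norm.
\end{proof}

\begin{proposition}\label{necessary}
Conditions {\rm(i)} and {\rm(ii)} hold in every metric measure space.
\end{proposition}

\begin{proof}
Condition (ii) is obvious. Let $T$ be $M^c$ or $M$. By interpolation, it suffices to show that for fixed $p\in(1,\infty)$ the set $\Sigma=\{(u,v)\in\TT:\|T\|_{p,1/u,1/v}<\infty\}$ is a profile. Its monotonicity follows from the inclusions between Lorentz spaces.

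If $f$ is simple and its support has finite measure, then $\|f\|_{p,1/u}$ is continuous in $u\in[0,1]$. For arbitrary $f$ it is therefore lower semicontinuous. It is enough to test $T$ on simple functions, so each set $\{(u,v):\|T\|_{p,1/u,1/v}\le n\}$ is closed. The union of these sets is $\Sigma$.

Convexity is known \cite{K4}; here is a proof by Calder\'on's method of factorization. Let $(u,v)=(1-\theta)(u_0,v_0)+\theta(u_1,v_1)$ with $(u_i,v_i)\in\Sigma$ and $0<\theta<1$. We may assume $u>0$. Given $f$ with $\|f\|_{p,1/u}=1$, put
\begin{gather*}
E_k=\{2^k<f\le2^{k+1}\},\qquad c_k=\sup_j2^{j-\varepsilon|j-k|}|E_j|^{1/p},\\
f_i=\sum_{k\in\mathbb Z}2^kc_k^{u_i/u-1}\one_{E_k}.
\end{gather*}
Then $\|c\|_{\ell^{1/u}}\lesssim1$ and $f\le2f_0^{1-\theta}f_1^\theta$. For small $\varepsilon>0$ the ratios of consecutive coefficients of $f_i$ lie in $[\sqrt2,4]$. Hence $\|f_i\|_{p,1/u_i}\lesssim\|c^{u_i/u}\|_{\ell^{1/u_i}}\lesssim1$. H\"older's inequality gives $Tf\le2(Tf_0)^{1-\theta}(Tf_1)^\theta$, and its version for Lorentz spaces gives $\|Tf\|_{p,1/v}\lesssim1$.
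\end{proof}

\begin{lemma}\label{convex}
For every profile $\Sigma$ there are $\lambda_k>0$ and $N_k,N_k'\in\mathbb N$, $k\ge1$, such that
\[
\Sigma=\Big\{(u,v)\in\TT:\sup_k\lambda_kN_k^{1-u}(N_k')^v<\infty\Big\}.
\]
\end{lemma}

\begin{proof}
If $\Sigma=\emptyset$, take $\lambda_k=k$. Otherwise write $\Sigma=\bigcup_{n\ge1}F_n$, where the $F_n$ are non-empty compact profiles. For $z\in\mathbb R^2$ let $\Phi(z)$ be the infimum of $\sum nt_n$ over all representations $z=\sum t_nz_n$ with $z_n\in F_n$, $t_n\ge0$ and $\sum t_n=1$. The function $\Phi$ is convex, and $\Phi\le n$ on $F_n$. It is lower semicontinuous by a diagonal argument, since a bound on $\sum nt_n$ makes the tails of $\sum t_n$ uniformly small.

Moreover, $\Phi=\infty$ off $\Sigma$. Indeed, suppose that $z=\sum t_nz_n\notin\Sigma$. Then $\Sigma$ lies on one side of a line through $z$, so all $z_n$ with $t_n>0$ lie on this line. They are strictly on one side of $z$, by convexity of $\Sigma$, which is impossible.

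Thus $\Phi$ is the supremum of a sequence of affine functions $\gamma_k+\alpha_k(1-u)+\beta_kv$. Replace the negative $\alpha_k$ and $\beta_k$ by $0$. This does not decrease the functions on $\TT$. They remain at most $n$ on $F_n$, because the new value at a point of $F_n$ is the old value at a point of $F_n$. Take $\lambda_k=e^{\gamma_k}$, $N_k=\lceil e^{\alpha_k}\rceil$ and $N_k'=\lceil e^{\beta_k}\rceil$.
\end{proof}

\section{First generation graphs}

In Sections 3 and 4 we work with finite connected graphs $G$, equipped with the path metric and a measure $|E|=\sum_{x\in E}w(x)$, $w>0$. We write $B[z,R]$ for the closed ball of integer radius $R\ge0$. We call $G$ \emph{$\Delta$-tame} if its degrees are at most $\Delta$, if $w(x)\le\Delta w(y)$ for adjacent $x,y$, and if $|G|\le\Delta w(o)$ for a distinguished vertex $o$. In a $\Delta$-tame graph
\begin{equation}\label{step}
|B[z,R+1]|\le(1+\Delta^2)\,|B[z,R]|.
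\end{equation}

A \emph{test graph} is a $\Delta$-tame graph with two further properties.
\begin{enumerate}[label=(T\arabic*)]
\item Every vertex other than $o$ has a neighbor at least $2D$ times heavier, where $D$ is the largest degree.
\item There are given distinct vertices $z_l$, integers $R_l\ge1$, and pairwise disjoint sets $V_{l,i}\subset B[z_l,i]$, $1\le i\le R_l$, such that $|B[z_l,i]|\le\Delta|V_{l,i}|$.
\end{enumerate}
With a test graph we associate the operator
\[
Lf=\sum_lA_{B[z_l,R_l]}(f)\,\one_{V_{l,R_l}}\le M_Gf.
\]
Let $G'$ be obtained from $G$ by attaching to each $z_l$ a path with new vertices $y_{l,1},\dots,y_{l,R_l}$, in this order, of weights $w(y_{l,i})=|V_{l,i}|$. By \eqref{step}, $G'$ is $\Delta'$-tame with $\Delta'$ depending only on $\Delta$.

In the language of \cite{K1}, the graphs $G'$ will be of the first generation: their two maximal operators behave alike. The graphs $G$ are of the second generation: their centered operator is of strong type $(1,1)$.

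\begin{proposition}\label{first}
Let $G$ be a test graph. Then $M^c_G$ has norm at most $4$ on $L^1$. For $(p,q,r)\in\PP$ we have, with constants depending only on $\Delta$ and the exponents,
\[
\|L\|_{p,q,r}\lesssim\|M^c_{G'}\|_{p,q,r}\le\|M_{G'}\|_{p,q,r}\lesssim\|M_G\|_{p,q,r}.
\]
\end{proposition}

\begin{proof}
Start at any vertex $z$ and pass repeatedly to the neighbor given by (T1). This process ends at $o$, so $w(z)\le(2D)^{-\rho(z,o)}w(o)$. At most $D^j$ vertices lie at distance $j$ from a given one. Therefore (T1) alone implies
\begin{equation}\label{top}
|G|\le2w(o).
\end{equation}
Similarly, $B[z,R]$ contains $o$ or has measure at least $(2D)^Rw(z)$. Hence
\[
M_G^cf(z)\le2A_G(f)+\frac1{w(z)}\sum_y(2D)^{-\rho(z,y)}f(y)w(y).
\]
Summing against $w(z)$ proves the first claim.

The ball of $G'$ with center $y_{l,R_l}$ and radius $2R_l$ meets $G$ in $B[z_l,R_l]$. For each new vertex $y_{l',i}$ of this ball we have $V_{l',i}\subset B[z_l,R_l]$, so the ball has measure at most $2|B[z_l,R_l]|$. Thus $M^c_{G'}f(y_{l,R_l})\ge\frac12A_{B[z_l,R_l]}(f)$ for $f$ supported in $G$. This gives the first inequality.

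For the last one, we claim that for every ball $B'$ of $G'$ there is a ball $B$ of $G$ such that $|B|\lesssim|B'|$, $B'\cap G\subset B$, and $V_{l,i}\subset B$ whenever $y_{l,i}\in B'$. If the center of $B'$ is in $G$, take $B=B'\cap G$. If $B'=B[y_{l,i},R]$, put $i_1=\min(i+R,R_l)$ and take $B=B[z_l,\max(i_1,R-i)]$. The inclusions are clear. Either $B\subset B'$, or $|B|\le\Delta w(y_{l,i_1})\le\Delta|B'|$ by (T2). This proves the claim.

Given $f$ on $G'$, let $\tilde f=f\one_G+\sum f(y_{l,i})\one_{V_{l,i}}$, so that $\|\tilde f\|_{p,q}\lesssim\|f\|_{p,q}$. By the claim, $M_{G'}f\lesssim M_G\tilde f$ on $G$ and $M_{G'}f(y_{l,i})\lesssim\min_{V_{l,i}}M_G\tilde f$. Comparing distribution functions, we get $\|M_{G'}f\|_{p,r}\lesssim\|M_G\tilde f\|_{p,r}$.
\end{proof}

\section{Second generation graphs}

This section is devoted to the proof of the following result.

\begin{proposition}\label{second}
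For every admissible set $\Omega$ there are test graphs $G_k$, $k\ge1$, with a common constant $\Delta$, such that
\begin{align*}
\sup_k\|M_{G_k}\|_{p,q,r}&<\infty\quad\text{for }(p,q,r)\in\Omega,\\
\sup_k\|L_k\|_{p,q,r}&=\infty\quad\text{for }(p,q,r)\in\PP\setminus\Omega.
\end{align*}
\end{proposition}

\subsection{}
We first deal with the three extreme cases. For $\Omega=\PP$ take one-point graphs.

Let $\Omega=\emptyset$. Take a full binary tree with leaves $z_l$, $1\le l\le2^n$, at level $0$ and root $z^*$ at level $n$. To each leaf attach a path going up through the levels $1,\dots,n$. Use the upper ends of these paths as the leaves of a second binary tree, with root $o$ at level $2n$. Join $z^*$ to $o$ by a path through the intermediate levels. Give weight $8^i$ to the vertices at level $i$. The degrees are at most $3$, so (T1) holds.

Let $R_l=n$, and let $V_{l,i}$ consist of the vertex at level $i$ on the $l$-th path. For $i\le n$, the ball $B[z_l,i]$ has no vertices above level $i$ and at most $2^{j+1}$ vertices at level $i-j$. This gives (T2). We have $L\one_{\{z^*\}}\gtrsim1$ on $2^n$ vertices of the same weight as $z^*$. Hence $\|L\|_{p,q,r}\gtrsim2^{n/p}$.

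Let $\Omega=\PP\setminus\{(1,1,\infty)\}$. We use a discrete relative of the exponential measures studied in \cite{NSSS}. Take the square grid $\{(v,t):0\le v,t\le2n\}$ with $w=8^\eta$, where $\eta(v,t)=2t-v$. Then (T1) holds with $o=(0,2n)$.

Given a ball $B$, let $x\in B$ be the vertex reached from the center by increasing $t$ as far as possible and then decreasing $v$ as far as possible. Both $t$ and $t-v$ attain their maxima over $B$ at $x$. So every $y=x+(\alpha,-\beta)\in B$ satisfies $\beta\ge0$ and $\alpha\ge-\beta$. Consequently
\[
B\subset C(x):=\{y:\rho(x,y)\le2(\eta(x)-\eta(y))\}.
\]
For $j\ge0$, each vertex belongs to $O((j+1)^2)$ pairs $(x,y)$ with $y\in C(x)$ and $\eta(x)-\eta(y)=j$. Hence $|C(x)|\lesssim w(x)$. Also, the operator $Tf(x)=w(x)^{-1}\int_{C(x)}f$ has norm $\lesssim\sum_j(j+1)^28^{-j/p'}$ on $L^p$, as one sees by interpolating the $j$-th part between $L^1$ and $L^\infty$. Since $A_B(f)\le Tf(x)$, we get $|\{Mf>t\}|\lesssim|\{Tf>t\}|$. So $M$ is bounded on every $L^p$, $p>1$, uniformly in $n$.

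Take $z_l=(2l,0)$, $R_l=n+l$ and $V_{l,i}=\{(2l,i)\}$ for $0\le l\le n$. Then (T2) holds. Each ball $B[z_l,R_l]$ contains $(0,0)$, which has weight $1$, and $|V_{l,R_l}|=8^{2n}$. Testing on $\one_{\{(0,0)\}}$ gives $\|L\|_{1,1,\infty}\gtrsim n$.

\subsection{}
For the rest of this section fix $p_0\in(1,\infty)$ and put $\sigma=2^{1/(p_0-1)}$. By a \emph{weighted tree of height $2m$} we mean a rooted tree $\Gamma$ with a weight $\gamma>0$ such that:
\begin{itemize}
\item vertices of depth less than $m$ have two children, vertices of depth $m,\dots,2m-1$ have one child, and vertices of depth $2m$ are leaves;
\item $\sigma^{1/4}\le\gamma(v)/\gamma(v^-)\le\sigma^2$, where $v^-$ is the parent of $v$.
\end{itemize}
We write $|v|$ for the depth of $v$, and $a\preceq v$ if $a$ is $v$ or an ancestor of $v$. For a leaf $l$ let
\[
Hh(l)=\frac1{\gamma(l)}\sum_{a\preceq l,\ |a|\le m}\gamma(a)h(a).
\]
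This operator takes functions on $\{|a|\le m\}$ to functions on the leaves. Both sets carry the measure $\gamma$.

\begin{lemma}\label{tree}
Let $\lambda>0$ and $N,N'\in\mathbb N$. For all large $m$ there is a weighted tree of height $2m$ such that
\begin{equation}\label{block}
\|H\|_{p_0,q,r}\simeq\lambda N^{1-1/q}(N')^{1/r},\qquad q\le r,
\end{equation}
with constants depending only on $p_0,q,r$. As $m\to\infty$, the norm $\|H\|_{p,p,p}$ tends to $0$ for $p>p_0$, and $\|H\|_{p,1,\infty}$ tends to $\infty$ for $1<p<p_0$.
\end{lemma}

\begin{proof}
Fix an integer $R$ with $\sigma^{R/2}\ge4\sigma$. Let $\phi(j)=\frac12\operatorname{dist}(j,\{R,R^2,\dots,R^N\})$ and $\varepsilon_j=2^{-\phi(j)/p_0}$. Vertices of depth $j\le m$ get the weight $\gamma_j=\sigma^{j-\phi(j)}$.

Choose an integer $J\ge R^N$ with $N'\sum_{j>J}\varepsilon_j\le1$, and put $m_0=N'(J+2)$. Identify the leaves with the words $\xi\in\{0,1\}^m$. According to the last $m_0$ digits, split them into classes $C_1,\dots,C_{N'}$ with proportions $\pi_k=2^{-(k-1)(J+2)}$ for $k\ge2$ and $\pi_1=1-\sum_{k\ge2}\pi_k\ge\frac12$. The leaves in $C_k$ get the weight
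\[
\gamma^{(k)}=(2^m\pi_k)^{1/(p_0-1)}\lambda^{-p_0'}.
\]
Between the depths $m$ and $2m$, let $\gamma$ be a geometric progression along each branch. Since $\gamma_m=\sigma^{(m+R^N)/2}$, the ratios of these progressions tend to $\sigma^{1/2}$ as $m\to\infty$. So we have a weighted tree for large $m$. The total weight $W_k$ of $C_k$ satisfies
\begin{equation}\label{classes}
W_k^{1/p_0}/\gamma^{(k)}=\lambda,\qquad\sum_{k'>k}W_{k'}\le2^{-J}W_k.
\end{equation}

Let $h_j$ be the restriction of $h$ to depth $j$. On $\{0,1\}^m$ with the uniform probability put $g_j(\xi)=\gamma_jh(\xi_1\dots\xi_j)$. Then $\|g_j\|_{p_0,q}=\varepsilon_j\|h_j\|_{p_0,q}$. Split the vertices of depth at most $m$ into the sets $Z_1,\dots,Z_{N+1}$, whose depths lie in $[0,R]$, $(R,R^2],\dots,(R^N,m]$. The sum of $\varepsilon_j$ over each of these ranges is $\lesssim1$.

A vertex of depth at least $R^{i+1}$ weighs at least $\sigma^{R^{i+1}/2}\ge2(2\sigma)^{R^i}$. This is at least the total weight of the vertices of depth at most $R^i$. Hence Lemma \ref{lac} applies to the functions $h\one_{Z_i}$ with $i$ even, and also to those with $i$ odd. With H\"older's inequality we obtain
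\begin{equation}\label{sources}
\sum_j\varepsilon_j\|h_j\|_{p_0,q}\lesssim\sum_i\|h\one_{Z_i}\|_{p_0,q}\lesssim N^{1-1/q}\|h\|_{p_0,q}.
\end{equation}

For $g$ on $\{0,1\}^m$, let $\tilde g$ be the function on the leaves equal to $g/\gamma^{(k)}$ on $C_k$. Thus $Hh=\sum_j\tilde g_j$. If $g$ depends only on the first $m-m_0$ digits, then $\|\tilde g\one_{C_k}\|_{p_0,r}=\lambda\|g\|_{p_0,r}$, and so $\|\tilde g\|_{p_0,r}\lesssim\lambda N'\|g\|_{p_0,r}$. If $g$ depends only on the first $J$ digits, then \eqref{classes} and Lemma \ref{lac} give
\begin{equation}\label{targets}
\|\tilde g\|_{p_0,r}\simeq\lambda(N')^{1/r}\|g\|_{p_0,r}.
\end{equation}
For arbitrary $g$ we have $\|\tilde g\|_{p_0,r}\lesssim\lambda\sum_k\pi_k^{-1/p_0}\|g\|_{p_0,r}$.

By \eqref{sources} and \eqref{targets}, the terms $j\le J$ of $Hh$ obey the upper bound in \eqref{block}. By the choice of $J$, the terms $J<j\le m-m_0$ contribute $\lesssim\lambda\|h\|_{p_0,q}$. So do the remaining terms, once $m$ is so large that $\sum_k\pi_k^{-1/p_0}\sum_{j>m-m_0}\varepsilon_j\le1$.

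For the lower bound let $h=1/\gamma$ at the depths $R,\dots,R^N$ and $h=0$ elsewhere. Then $\|h\|_{p_0,q}\simeq N^{1/q}$ by Lemma \ref{lac}, while $\sum_jg_j=N$. Now apply \eqref{targets}.

Finally, let $\theta=2^{1/p}\sigma^{-1/p'}$. We have $\theta<1$ for $p>p_0$ and $\theta>1$ for $p<p_0$. Up to constants independent of $m$, the leaves have weight $\sigma^m$, and $2^{m-j}$ of them descend from each vertex of depth $j\le m$. Therefore $\|H\|_{p,p,p}\le C\sum_{j\le m}\theta^{m-j}\sigma^{-\phi(j)/p'}$, which tends to $0$ if $p>p_0$. Testing on the indicator of the root gives $\|H\|_{p,1,\infty}\ge c\,\theta^m$.
\end{proof}

\subsection{}
We now build a test graph whose maximal operator behaves like $H$. Let $\Gamma$ be a weighted tree of height $n=2m$. Put $s=(1+p_0)/2$, and choose an integer $b\ge2$ with $b^{s-1}\ge4$. Let $\Theta=(2b)^{s'}$ and $C_1=b\sigma^2\Theta$, and choose $K$ such that
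\begin{equation}\label{K}
K\ge2(b+4)C_1,\qquad(K/(2C_1))^{1/s'}\ge2b.
\end{equation}
These constants depend only on $p_0$.

Let $E=\{1,\dots,b^n\}$, with the uniform probability $P$. For $j\ge0$ let $\DD_j$ be the partition of $E$ into intervals of length $b^{\min(j,n)}$, called \emph{blocks}. Let $D_j(e)$ be the block of $\DD_j$ containing $e$. Put
\[
\Pi=\{(v,t):v\in\Gamma,\ 0\le t\le2n\}\cup\{(l,t):l\text{ a leaf},\ -n\le t<0\},
\]
where $t$ is an integer. The vertices of $G$ are the triples $(v,t,I)$ with $(v,t)\in\Pi$ and $I\in\DD_{|t|}$. There are two kinds of edges:
\begin{itemize}
\item \emph{vertical} edges join $(v,t,I)$ to $(v,t+1,I')$ when $I\cap I'\ne\emptyset$;
\item \emph{horizontal} edges join $(v,t,I)$ to $(v^-,t,I)$ when $t=0$ or $t=2n$.
\end{itemize}
The \emph{level} of $(v,t,I)$ is $\tau=t-|v|$, and its weight is
\[
w(v,t,I)=K^\tau\,b^{|v|}\,\gamma(v)\,\Theta^{\min(\tau_-,\,(|v|-m)_+)},
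\]
where $x_\pm=\max(\pm x,0)$. The \emph{fiber} over $(v,t)$ is the set of vertices $(v,t,I)$, and $\nu(v,t)$ denotes its total weight. We regard functions on $G$ as functions on $\Pi\times E$ that are constant on the appropriate blocks. The measure then becomes $\nu\times P$.

The purpose of the construction is as follows. A ball centered at $t\ge0$ reaches essentially one block in each fiber, and such balls are harmless. A ball centered at $t<0$ below a leaf collects many blocks at once, and these balls produce $H$.

Every edge changes the level by one. Each of the moves $(v,t)\to(v,t+1)$ and $(v,t)\to(v^-,t)$ within $\Pi$ raises the level and multiplies both $w$ and $\nu$ by a factor between $K/C_1$ and $Kb$. The degrees are at most $b+4$. Every vertex other than $o=(\text{root},2n,E)$ has a neighbor at the next level. So (T1) holds by \eqref{K}, and $G$ is tame by \eqref{top}.

We also need to compare fibers at the same level. For $t\ge1$,
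\begin{equation}\label{same}
w(v^-,t-1,\cdot)\le b^{-1}w(v,t,\cdot),\qquad\nu(v^-,t-1)\le\sigma^{-1/4}\nu(v,t).
\end{equation}
For each leaf $l$ let $z_l=(l,-n,E)$ and $R_l=2n$, and let $V_{l,i}$ be the fiber over $(l,i-n)$.

\begin{proposition}\label{core}
The graph $G$ is a test graph with $\Delta$ depending only on $p_0$. For $(p,q,r)\in\PP$ we have $\|H\|_{p,q,r}\lesssim\|L\|_{p,q,r}$. If $p>s$, then also
\[
\|M_G\|_{p,q,r}\lesssim1+\|H\|_{p,q,r}.
\]
The constants depend only on $p_0,p,q,r$.
\end{proposition}

\begin{proof}
\emph{Step 1: the shape of a ball.} Let $B=B[z,R]$, where $z=(v,t,I)$, and put $\tau_0=t-|v|+R$. If $\tau_0\ge2n$, then $o\in B$, and $A_B(f)\le2A_G(f)$ by \eqref{top}. From now on we consider only balls with $\tau_0<2n$.

Let $t_0=\min(t+R,2n)$, and let $v_0\preceq v$ be determined by $t_0-|v_0|=\tau_0$. We call $(v_0,t_0)$ the \emph{head} of $B$. Fix $e\in I$. For $a\preceq v_0$ put
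\[
t_a=\tau_0+|a|,\qquad J_a=D_{\max(t_a,\,t_-)}(e).
\]
Sums over $a$ below run over those $a\preceq v_0$ for which $(a,t_a)\in\Pi$. For such $a$, the set $J_a$ is a union of blocks of $\DD_{|t_a|}$, and $J_a\subset J:=J_{v_0}$. Moving from $z$ first vertically and then horizontally, always raising the level, we see that
\[
V_B:=\{(v_0,t_0,I'):I'\subset J\}\subset B,\qquad|V_B|=\nu(v_0,t_0)P(J).
\]

Let $y=(u,t',I')\in B$. Let $a$ be the deepest common ancestor of $u$ and $v_0$, and let $k=\tau_0-(t'-|u|)\ge0$. We claim that
\begin{equation}\label{shape}
(a,t_a)\in\Pi,\qquad t'\le t_a,\qquad I'\subset D_{\max(t_a,\,t_-)+k}(e).
\end{equation}
Consider a path of length at most $R$ from $z$ to $y$. All its vertices have level at most $\tau_0$, and at most $k$ of its steps lower the level.

If $a=v_0$, then $t_a=t_0$, and the first two assertions are clear. Otherwise $a$ is the deepest common ancestor of $u$ and $v$, and $a\ne v$. The path then visits a fiber $(a,t'')$ with $t''\ge0$, so $0\le t''\le t_a\le t_0$. Counting vertical and horizontal steps gives $t'-t+|v|+|u|-2|a|\le R$. Hence $t'\le\tau_0+2|a|-|u|\le t_a$.

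For the third assertion, note that the second coordinate $t''$ satisfies $t-k\le t''\le t'+k$ along the path. So $|t''|\le\max(t_a,t_-)+k$. Consecutive blocks on the path intersect, and hence all of them lie in the block on the right of \eqref{shape}. This proves the claim.

\emph{Step 2: two consequences.} For $(a,t_a)\in\Pi$ let $S_k(a,t_a)$ be the set of $(u,t')\in\Pi$ with $a\preceq u$, $t'\le t_a$ and $(t_a-t')+(|u|-|a|)=k$. This set has at most $2^{k+1}$ elements, and each of them satisfies $\nu(u,t')\le(C_1/K)^k\nu(a,t_a)$. A given pair $(u,t')$ belongs to at most $k+1$ of the sets $S_k(\cdot)$.

Consider any family of balls with the same head $(v_0,t_0)$. By \eqref{shape}, the part of their union in a fiber $(u,t')\in S_k(a,t_a)$, with $a$ as in Step 1, is covered by the $k$-th ancestors of their blocks $J$. By passing to the maximal ancestors, we see that this part has probability at most $b^kP(\bigcup J)$. By \eqref{K} and \eqref{same}, the union has measure at most
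\[
P\Big(\bigcup J\Big)\sum_a\sum_k b^k2^{k+1}(C_1/K)^k\nu(a,t_a)\lesssim P\Big(\bigcup J\Big)\nu(v_0,t_0).
\]
The sets $V_B$ with different heads are disjoint. So for every family of balls
\begin{equation}\label{halo}
\Big|\bigcup B\Big|\lesssim\Big|\bigcup V_B\Big|.
\end{equation}
For $B=B[z_l,i]$ we have $V_B=V_{l,i}$. Thus \eqref{halo} proves (T2).

Next let $f^*(u,t',\xi)$ be the largest average of $f(u,t',\cdot)$ over a block containing $\xi$. Let $g$ be the function on $G$ obtained by averaging
\[
\sum_{k\ge0}b^k\sum_{(u,t')\in S_k(a,t_a)}\frac{\nu(u,t')}{\nu(a,t_a)}\,f^*(u,t',\xi)
\]
in $\xi$ over the blocks of $\DD_{|t_a|}$. As an operator acting on $f^*$, the inner sum has norm at most $k+1$ on $L^1$ and at most $2(2C_1/K)^k$ on $L^\infty$. By \eqref{K} and the Riesz--Thorin theorem, the series converges in norm on $L^s$ and on $L^\infty$. Doob's inequality and interpolation give
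\begin{equation}\label{g}
\|g\|_{p,q}\lesssim\|f\|_{p,q},\qquad p>s.
\end{equation}
The block in \eqref{shape} contains $J_a$ and is at most $b^k$ times larger. So the integral of $f(u,t',\cdot)$ over it is at most $b^k\int_{J_a}f^*(u,t',\cdot)\,dP$. Summing over the fibers, we get
\begin{equation}\label{avg}
A_B(f)\le\frac1{\nu(v_0,t_0)P(J)}\sum_a\nu(a,t_a)\int_{J_a}g(a,t_a,\cdot)\,dP.
\end{equation}
Let $Tg(x)$ be the maximum of the right side over all balls with $x\in V_B$. By \eqref{halo} we have $|\{M_Gf>\alpha\}|\lesssim|\{Tg>\alpha\}|$ for $\alpha\ge2A_G(f)$. In view of \eqref{g}, the upper bound for $M_G$ will follow from
\begin{equation}\label{goal}
\|Tg\|_{p,r}\lesssim(1+\|H\|_{p,q,r})\|g\|_{p,q}.
\end{equation}

\emph{Step 3: balls with $t\ge0$ or $\tau_0\ge n$.} Here each $J_a$ is a single block of $\DD_{t_a}$, and $V_B$ is a single vertex $x$. The term of \eqref{avg} with $|v_0|-|a|=i$ equals $g(y)w(y)/w(x)$, where $y=(a,t_a,J_a)$. By \eqref{same}, $w(y)/w(x)\le b^{-i}$. For given $y$ and $i$, the vertex $x$ is determined by $v_0$, for which there are at most $2^i$ choices.

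Let $T_ig(x)$ be the maximum of this term over all balls of the present kind with $V_B=\{x\}$. Bounding the $s$-th power of the maximum by the sum of the $s$-th powers over $y$, we get
\[
\sum_x(T_ig(x))^sw(x)\le2^ib^{-i(s-1)}\sum_yg(y)^sw(y)\le2^{-i}\sum_yg(y)^sw(y).
\]
Also $\|T_ig\|_\infty\le b^{-i}\|g\|_\infty$. By interpolation, $\sum_iT_i$ is bounded from $L^{p,q}$ to $L^{p,r}$.

\emph{Step 4: balls with $t<0$ and $\tau_0<n$.} Now $v_0=v$ is a leaf $l$. Write $\tau=\tau_0$, so that $t_0=\tau+n$.

Consider first a term of \eqref{avg} with $|a|=n-i>m$. Enlarge $J_a$ to $J$. At a point $(l,t_0,\xi)$ of $V_B$, the term is then at most
\[
\frac{\nu(a,t_a)}{\nu(l,t_0)}\,g^*(a,t_a,\xi).
\]
The ratio is at most $\sigma^{-i/4}$ by \eqref{same}. The map $(l,t_0)\mapsto(a,t_a)$ is injective for fixed $i$, because $\Gamma$ does not branch at these depths. So this expression defines an operator of norm $\lesssim\sigma^{-i/(4s')}$ on $L^s$ and on $L^\infty$. We sum over $i$ and interpolate.

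The terms with $|a|\le m$ occur only for $-m\le\tau<n$. Put $\kappa_\tau=K^\tau b^{\max(n-\tau,m)}$. From the definition of $w$,
\[
\nu(a,t_a)=K^\tau b^{\max(n-\tau,|a|)}\gamma(a)\le\kappa_\tau\gamma(a),\qquad\nu(l,t_0)=\beta_\tau\kappa_\tau\gamma(l),
\]
where $\beta_\tau=\Theta^{|\tau|}$ for $\tau\le0$ and $\beta_\tau=b^{\min(\tau,m)}\ge b^{\tau/2}$ for $\tau>0$. Let $h_\tau(a)$ be the integral of $g$ over the fiber $(a,t_a)$ divided by $\kappa_\tau\gamma(a)$, and let $h_\tau(a)=0$ if $t_a<0$. The map $g\mapsto h_\tau$ is a contraction from $L^1(G)$ to $L^1(\kappa_\tau\gamma)$, and also on $L^\infty$. Hence $\kappa_\tau^{1/p}\|h_\tau\|_{L^{p,q}(\gamma)}\lesssim\|g\|_{p,q}$.

Since $J\supset D_{\tau+n}(e)$, we have $P(J)\ge b^{-\tau_-}$. Thus the terms in question add up to at most $b^{\tau_-}\beta_\tau^{-1}Hh_\tau(l)$. Regarded as a function on the union of the fibers $(l,\tau+n)$, this has $L^{p,r}$ norm
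\[
b^{\tau_-}\beta_\tau^{-1}(\beta_\tau\kappa_\tau)^{1/p}\|Hh_\tau\|_{L^{p,r}(\gamma)}\lesssim b^{\tau_-}\beta_\tau^{-1/p'}\|H\|_{p,q,r}\|g\|_{p,q}.
\]
We have $\Theta^{1/p'}\ge2b$, so $\sum_\tau b^{\tau_-}\beta_\tau^{-1/p'}\lesssim1$. This proves \eqref{goal}.

\emph{Step 5: the lower bound.} Given $h$, let $f=h(a)$ on the fiber $(a,|a|)$ for $|a|\le m$, and $f=0$ elsewhere. For every $a\in\Gamma$ we have $\nu(a,|a|)=b^n\gamma(a)$. The ball $B[z_l,2n]$ contains the fibers $(a,|a|)$ with $a\preceq l$. By (T2) its measure is $\lesssim b^n\gamma(l)$. So $Lf\gtrsim Hh(l)$ on the fiber $V_{l,2n}$ over $(l,n)$. Hence $\|H\|_{p,q,r}\lesssim\|L\|_{p,q,r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
By Section 4.1 we may assume $\Omega=\Omega(p_0,\Sigma)$. Take $\lambda_k,N_k,N_k'$ from Lemma \ref{convex} and the corresponding trees from Lemma \ref{tree}. Choose the height of the $k$-th tree so large that, for all $i\le k$,
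\[
\|H_k\|_{p,p,p}\le1\ \text{ if }p=p_0+\tfrac1i,\qquad\|H_k\|_{p,1,\infty}\ge k\ \text{ if }p=p_0-\tfrac1i>1.
\]
Let $G_k$ be the graph built on this tree. For $p=p_0$ the assertion follows from \eqref{block} and Proposition \ref{core}. The operators $M_{G_k}$ are uniformly bounded on each $L^{p_0+1/i}$, so interpolation covers all $p>p_0$. Suppose that the $L_k$ were uniformly bounded for some triple with $p<p_0$. By interpolation they would be uniformly bounded for $(p_0-1/i,1,\infty)$ with $i$ large, contrary to Proposition \ref{core}.
\end{proof}

\section{Spaces of bounded geometry}

We now thicken a sequence of weighted graphs into a single space, replacing edges by long tubes whose widths encode the weights. The comparison of maximal operators is in the spirit of the results on strict rough isometries in \cite{LMSV,MPSV}. Since our graphs are weighted and appear at different scales, we give a direct proof.

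\begin{proposition}\label{transfer}
Let $G_k$, $k\ge1$, be $\Delta$-tame graphs, and let $d\ge2$. In each of the classes {\rm(a)} and {\rm(b)} of Theorem \ref{main} there is a space $\X$ such that
\begin{align*}
\Omega^c(\X)&=\{(p,q,r)\in\PP:\sup\nolimits_k\|M^c_{G_k}\|_{p,q,r}<\infty\},\\
\Omega(\X)&=\{(p,q,r)\in\PP:\sup\nolimits_k\|M_{G_k}\|_{p,q,r}<\infty\},
\end{align*}
and $\Lambda^c(\X)=\emptyset$.
\end{proposition}

\begin{proof}
For class (b) put $d=2$. Constants may depend on $\Delta$ and $d$.

\emph{Step 1: the skeleton.} Take an infinite path $x_0,x_1,\dots$, called the \emph{trunk}. Assign to its vertices the \emph{lengths} $\ell(x_j)=2^{j+4}$ and \emph{widths} $a(x_j)$, with $a(x_0)=1$ and $a(x_{j+1})\in\{a(x_j),2a(x_j)\}$. Identify the distinguished vertex $o_k$ of $G_k$ with a vertex $x_{j_k}$, where $j_1<j_2<\cdots$. For $x\in G_k$ put
\[
\ell(x)=\ell_k:=\ell(o_k),\qquad a(x)=a(o_k)\big(w(x)/w(o_k)\big)^{1/(d-1)}.
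\]
The choices are made inductively. At stage $k$ we first double the width along the trunk, at least once, until it is large enough to give $a\ge1$ on $G_k$. We then keep the width constant and take $j_k$ very large, as specified in Step 2. In particular, we require $a\le\ell$.

We obtain a graph of bounded degree in which neighbors have comparable lengths and comparable widths. Give the edge $xy$ the length $\ell_{xy}=\min(\ell(x),\ell(y))\ge\ell(x)/2$.

\emph{Step 2: thickening.} In case (a), fix for each possible degree $\delta$ a metric on $S^d$ with $\delta$ disjoint discs removed, such that near each boundary component it is the product of an interval and the unit sphere $S^{d-1}$. Replace a vertex $x$ of degree $\delta$ by this manifold dilated by $a(x)$; we call it a \emph{junction}. Replace the edge $xy$ by the \emph{tube} $[0,\ell_{xy}]\times S^{d-1}$ with the metric
\[
dt^2+\varphi(t)^2g_{S^{d-1}},\qquad\varphi(t)=a(x)+(a(y)-a(x))\chi(t/\ell_{xy}).
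\]
Here $\chi$ is a fixed smooth non-decreasing function equal to $0$ near $0$ and to $1$ near $1$. The pieces fit together into a smooth manifold. Its curvature is bounded, since the junctions are dilated by factors at least $1$, while $\varphi\ge1$ and $|\varphi'|+|\varphi''|\lesssim1$.

In case (b), the tube of $xy$ consists of $\lceil\min(a(x),a(y))\rceil$ paths of length $\ell_{xy}$, called rows. We join rows $i$ and $i+1$ at their $c$-th vertices whenever $0<c<\ell_{xy}$ and $i+c$ is even. The junction of $x$ is a path through all ends of rows that belong to $x$, taking the tubes one after another. All degrees are at most $3$.

In both cases let the \emph{cell} $Q_x$ be the junction of $x$ together with the nearer halves of its tubes. The cells partition $X$. The natural projection of $X$ onto the skeleton is proper and $1$-Lipschitz, so $X$ is complete.

The union of the junction of $x$ and its tubes is uniformly bi-Lipschitz to a bounded number of cylinders, or strips of $\mathbb Z^2$, of width $a(x)$ and length $\ell(x)$, which meet in a piece of diameter $\simeq a(x)$. This gives
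\begin{equation}\label{vol}
|Q_x|\simeq\ell(x)a(x)^{d-1},\qquad|B(z,R)|\simeq R\min(R,a(x))^{d-1}
\end{equation}
for $z\in Q_x$ and $R\le\ell(x)/4$, with $R\ge1$ in case (b). In particular, $|Q_x|\simeq\kappa_kw(x)$ on $G_k$ for some constant $\kappa_k$. In case (a), bounded curvature and the lower bound for the volumes of unit balls imply that the injectivity radius is positive \cite{CGT}.

Junctions and cross-sections have diameter $\lesssim a(x)$. So, for $j_k$ large enough,
\begin{equation}\label{dist}
|\rho(z,z')-\ell_k\rho_{G_k}(x,x')|<2\ell_k,\qquad z\in Q_x,\ z'\in Q_{x'},\ x,x'\in G_k.
\end{equation}
We also take $j_k$ so large that each cell of $G_k$ has greater measure than all cells of $G_1,\dots,G_{k-1}$ together.

\emph{Step 3: upper bounds.} Let $B=B(z,R)$ with $z\in Q_x$. Call $B$ \emph{small} if $R\le\ell(x)/12$, and \emph{large} otherwise. Small balls satisfy $|B(z,3R)|\lesssim|B|$ by \eqref{vol}. By the Vitali covering argument, the non-centered maximal operator over small balls is of weak type $(1,1)$.

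If a large ball $B$ meets a cell $Q_y$, then
\begin{equation}\label{large}
R\gtrsim\ell(y),\qquad|B|\gtrsim|Q_y|.
\end{equation}
The first inequality is clear if $y$ is $x$ or a neighbor of $x$. Otherwise a path from $z$ to $Q_y$ crosses half of a tube adjacent to $y$. Moving along a shortest path, we then find inside $B$ a ball of radius $\simeq\ell(y)$, centered in $Q_y$ or in an adjacent cell. So the second inequality follows from \eqref{vol}.

Let $X_j$ be the union of the cells of $x_0,\dots,x_j$ and of the graphs attached to these vertices. By tameness and \eqref{vol}, $|X_j|\lesssim|Q_{x_j}|$. Suppose that a large ball $B$ meets a cell of the trunk, and let $Q_{x_j}$ be the last such cell. Then $B\subset X_j$, and $A_B(f)\lesssim A_{X_j}(f)$ by \eqref{large}. The maximal operator over the nested sets $X_j$ is of weak type $(1,1)$.

Every other large ball lies in the cells of a single $G_k$. Put $i=\lfloor R/\ell_k\rfloor$. By \eqref{dist}, $B$ is contained in the union of the cells of $B[x,i+2]$, and it contains the cells of $B[x,i-2]$ if $i\ge2$. By \eqref{step}, together with \eqref{large} when $i<2$, we get
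\[
A_B(f)\lesssim A_{B[x,i+2]}(f_k),\qquad\text{where }f_k(y)=A_{Q_y}(f),\ y\in G_k.
\]

Altogether, for an operator $W$ of weak type $(1,1)$ that is bounded on $L^\infty$,
\[
M^c_{\X}f\lesssim Wf+\sum_k\sum_{y\in G_k}M^c_{G_k}f_k(y)\,\one_{Q_y},
\]
and the same holds for $M$. Lemma \ref{lac} applies to the sum over $k$. Since $q\le r$, the $L^{p,r}$ norm of this sum is
\[
\lesssim\sup_k\|M^c_{G_k}\|_{p,q,r}\,\big\|(\kappa_k^{1/p}\|f_k\|_{p,q})_k\big\|_{\ell^q}\lesssim\sup_k\|M^c_{G_k}\|_{p,q,r}\,\|f\|_{p,q}.
\]
The last step uses Lemma \ref{lac} again, and the boundedness of averaging over cells. The argument for $M$ is the same.

These estimates also give the growth condition. For small balls use \eqref{vol}. A large ball lies in $X_j$ for some $j$ with $R\gtrsim\ell(x_j)$, and $|X_j|\lesssim\ell(x_j)^d$.

\emph{Step 4: lower bounds.} Given $h$ on $G_k$, let $f=\sum_yh(y)\one_{Q_y}$. Take a ball $B[x,i]$ of $G_k$. If $o_k\in B[x,i+4]$, then $|B[x,i]|\gtrsim|G_k|$ by \eqref{step}, so $A_{B[x,i]}(h)\lesssim A_{G_k}(h)$.

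Otherwise take any $z\in Q_x$. By \eqref{dist}, the ball $B(z,(i+2)\ell_k)$ contains the cells of $B[x,i]$ and lies in the union of the cells of $B[x,i+4]$. So the average of $f$ over it is $\gtrsim A_{B[x,i]}(h)$. Therefore
\[
M^c_{G_k}h(y)\lesssim A_{G_k}(h)+\inf_{Q_y}M^c_{\X}f,\qquad y\in G_k,
\]
and likewise for $M$. Hence $\|M^c_{G_k}\|_{p,q,r}\lesssim1+\|M^c_{\X}\|_{p,q,r}$, and likewise for $M$.

Finally, let $z\in Q_x$ and $f=\one_{B(z,1)}$. By the growth condition, $M^cf(y)\gtrsim(1+\rho(y,z))^{-d}$. By \eqref{vol}, $|B(z,R)|\simeq R^d$ for $1\le R\le a(x)/4$. So $\|M^cf\|_{1,r}\gtrsim(\log a(x))^{1/r}\|f\|_1$ when $a(x)$ is large. The widths are unbounded, and thus $\Lambda^c(\X)=\emptyset$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{second} to $\Omega^c$, and replace each of the resulting graphs $G$ by $G'$. By Proposition \ref{first}, on this first family each of the two maximal operators is uniformly bounded exactly for the triples in $\Omega^c$.

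Next apply Proposition \ref{second} to $\Omega$. On this second family $M$ is uniformly bounded exactly for the triples in $\Omega$. By Proposition \ref{first} and interpolation, $M^c$ is uniformly bounded for all triples in $\PP$.

Arrange both families in one sequence and apply Proposition \ref{transfer}. The resulting space satisfies
\[
\Omega^c(\X)=\Omega^c\cap\PP=\Omega^c,\qquad\Omega(\X)=\Omega^c\cap\Omega=\Omega,\qquad\Lambda^c(\X)=\emptyset.\qedhere
\]
\end{proof}

We justify the remark made after Theorem \ref{main}. On a $d$-dimensional Riemannian manifold, $M^cf\ge f$ almost everywhere, which excludes estimates with $r<q$. The spaces $L^{1,q}$ with $q>1$ contain functions that are not locally integrable. Finally, for $f=\one_{B(z,\varepsilon)}$ we have $M^cf(y)\gtrsim(\varepsilon/\rho(y,z))^d$ when $\varepsilon<\rho(y,z)<c$. So $\|M^cf\|_{1,r}/\|f\|_1\gtrsim(\log(1/\varepsilon))^{1/r}$ for small $\varepsilon$, and $\Lambda^c=\emptyset$.

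\begin{proof}[Proof of Corollary \ref{cor}]
Necessity follows from interpolation and the preceding remark. Conversely, we associate an admissible set with the pair $(P_s,P_w)$. Let $p_0=\inf P_w$. If $p_0=\infty$, take $\emptyset$. If $p_0=1$, take $\PP$ when $1\in P_w$ and $\PP\setminus\{(1,1,\infty)\}$ otherwise. If $1<p_0<\infty$, take $\Omega(p_0,\Sigma)$, where $\Sigma$ is $\TT$, $[0,1]\times\{0\}$ or $\emptyset$ according as $p_0\in P_s$, $p_0\in P_w\setminus P_s$ or $p_0\notin P_w$. Do the same with $(P_s^c,P_w^c)$. By \eqref{four} the two sets satisfy (ii), so Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Condition (iii) is necessary by the inclusions between Lorentz spaces and interpolation. For (iv), suppose that $M$ maps $L^1$ to $L^{1,r}$ for some $r<\infty$. We must show that $M$ is bounded on $L^1$.

For $k\in\mathbb Z$ let $U_k(y)$ be the union of all balls $B\ni y$ with $2^k\le|B|<2^{k+1}$. Given finitely many balls containing $y$, let $f$ be the indicator of their intersection, normalized in $L^1$. Then $Mf\ge1/|B|$ on each of these balls. The space $X$ is separable, since its balls have positive finite measure. So the weak type $(1,1)$ bound gives $|U_k(y)|\lesssim2^k$. Choosing instead one ball for each of $N$ different values of $k$, we get $\|Mf\|_{1,r}\gtrsim N^{1/r}$. Hence the number of $k$ with $U_k(y)\ne\emptyset$ is bounded uniformly in $y$. For arbitrary $f$,
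\[
Mf(x)\le\int_X\sum_k2^{-k}\one_{U_k(y)}(x)\,f(y)\,d\mu(y).
\]
Integration in $x$ shows that $M$ is bounded on $L^1$.

We turn to sufficiency. If $\Lambda^c=\emptyset$, use Theorem \ref{main}. If $\Lambda\ne\emptyset$, use a countable set with the discrete metric and a finite measure. There remains the case where $\Omega^c=\PP$, $\Lambda=\emptyset$, and $\Lambda^c$ is a half-line with endpoint $r_0$.

For $0<\lambda\le1$ let $Z_N$ consist of points $y_0$ and $y_i,y_i'$, $1\le i\le N$, of masses $1$, $\lambda4^i$ and $4^i$, respectively. Let $\rho(y_0,y_i)=\rho(y_i,y_i')=1$, and let all other non-zero distances be $2$. This is a branch from \cite[Section 3]{K1} with different masses. Its balls are the singletons, $Z_N$, $\{y_0,y_1,\dots,y_N\}$, $\{y_i,y_i'\}$, and the sets $\{y_0,y_i,y_i'\}$ centered at $y_i$. Hence, up to terms of $L^1$ norm $\lesssim\|f\|_1$, the functions $M^cf$ and $Mf$ are at most
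\[
f(y_0)\sum_i4^{-i}\one_{\{y_i\}}\qquad\text{and}\qquad f(y_0)\sum_i4^{-i}\one_{\{y_i,y_i'\}},
\]
respectively. For $f=\one_{\{y_0\}}$ they are at least one third of these expressions. By Lemma \ref{lac},
\[
\|M^c\|_{1,1,r}\simeq1+\lambda N^{1/r},\qquad\|M\|_{1,1,r}\simeq N^{1/r},\qquad1\le r\le\infty.
\]
Take $\lambda=N^{-1/r_0}$ if $r_0\in\Lambda^c$, and $\lambda=\min(1,N^{-1/r_0}\log(N+1))$ otherwise.

We combine the spaces $Z_N$, $N\ge1$, with the test graphs that Proposition \ref{second} provides for $\Omega$, using the method of \cite{K3}. Arrange them in a sequence, rescale each to have diameter less than $1$, and put different components at distance $1$. Rescale the measures so that each point is heavier than all later components together. A ball of the union is then a ball of one component or the whole space. By Lemma \ref{lac}, each maximal operator is bounded from $L^{p,q}$ to $L^{p,r}$ exactly when it is uniformly bounded on the components. Here $(p,q,r)$ is any triple in $\PP$ or any triple $(1,1,r)$. On the test graphs $M^c$ is uniformly bounded on $L^1$, and on the spaces $Z_N$ the operator $M$ is uniformly of weak type $(1,1)$. So the union has the required four sets.
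\end{proof}

\end{document}
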